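\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ch}{\operatorname{ch}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Moishezon manifolds with prescribed $p$-K\"ahler degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact complex manifold, and call $p$ a gap of $X$ if $X$ has no closed transverse $(p,p)$-form. We characterize the sets of gaps that occur. The only constraints come from taking powers of a $(1,1)$-form or of a $(2,2)$-form, and every set compatible with them is realized by a Moishezon manifold. This applies to every finite set containing $1$ and $2$, and to every finite set of odd numbers containing $1$. For closed positive definite forms, we show that the possible sets of degrees are exactly the numerical semigroups. Finally, we construct a sevenfold with a symplectic $(1,1)$-form which is $5$-K\"ahler but not balanced.
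\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{intro}

A compact K\"ahler manifold carries, for every $p$, a closed $(p,p)$-form which is positive on all complex $p$-planes. Alessandrini--Andreatta \cite{AA} called a manifold \emph{$p$-K\"ahler} if it has such a form in the single degree $p$. In dimension $n$, the cases $p=1$ and $p=n-1$ are the K\"ahler and the balanced condition. A basic problem is to find the relations among these conditions, that is, to decide which sets can be the set of \emph{gaps}
$$
G(X):=\{p\geq 1 : X \text{ is not $p$-K\"ahler}\}\subset\{1,\dots,n-1\}.
$$
Alessandrini--Bassanelli studied parallelizable manifolds in \cite{AB91}, and conjectured in \cite[p.~299]{AB92} that $p$-K\"ahler implies $(p+1)$-K\"ahler, so that $G(X)$ would always be an initial interval. Lo Giudice \cite{LG} proved this for parallelizable nilmanifolds with Gaussian rational structure constants and, when $p=n-2$, for nilmanifolds with nilpotent complex structure. See \cite{FGM} for obstructions on fibrations and reductive Lie groups. Moishezon manifolds are a natural test class. They are balanced \cite{AB96}, they satisfy the $\partial\dbar$-Lemma, and Andreatta \cite{An} gave a sufficient condition for them to be $p$-K\"ahler.

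One relation comes from linear algebra. Put
$$
\mathcal P:=\{2k : k\geq 1,\ \theta^k\geq 0 \text{ for every weakly positive $(2,2)$-form $\theta$ on } \C^{2k}\}.
$$
Clearly $2\in\mathcal P$, and B\l ocki--Pli\'s \cite{BP} proved that $4\in\mathcal P$. A $2$-K\"ahler manifold has no gap in $\mathcal P$ (see Lemma \ref{le:powers}). Our main result says that there are no further relations.

\smallskip

\noindent{\bfseries Theorem A.}\ {\itshape Let $S$ be a non-empty finite set of positive integers. The following are equivalent:
\begin{enumerate}
\item $S=G(X)$ for some compact complex manifold $X$;
\item for every sufficiently large $n$, there is a Moishezon $n$-fold $X$ with $S=G(X)$;
\item $1\in S$, and either $2\in S$ or $S\cap\mathcal P=\emptyset$.
\end{enumerate}
In particular, every finite set containing $1$ and $2$, and every finite set of odd numbers containing $1$, is the set of gaps of a Moishezon manifold.}

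\smallskip

Thus the $p$-K\"ahler conditions with $p\geq3$ are completely independent of each other, and the conjecture of Alessandrini--Bassanelli fails in every degree $p\geq2$ among manifolds bimeromorphic to projective ones.

Tomassini--Wang \cite{TW} study closed non-degenerate $(1,1)$-forms $\omega$ of arbitrary signature. They compare $\omega$ with an \emph{admissible} Hermitian metric $\omega_g$ (see Def.~\ref{de:adm}), and they reduce cohomological computations to forms with constant coefficients. We use such a pair $(\omega,\omega_g)$ for Theorem C below. The proof of Theorem A uses weakly positive forms with negative products, a phenomenon discovered by Harvey--Knapp \cite{HK}. Regarded as constant forms on an abelian variety, as in \cite{DELV}, these give effective cycles on which a prescribed family of characteristic numbers vanishes.

The global step is Theorem \ref{th:real}, which builds a Moishezon manifold in which such cycles are homologous to zero while the characteristic classes survive. It rests on theorems of Eliashberg, Henkin--Leiterer and Lempert. The use of a null-homologous effective cycle as an obstruction goes back to Hironaka's non-projective threefold.

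For the stronger notion of a positive definite form (see Def.~\ref{de:pos}), the same construction gives an answer which does not involve $\mathcal P$. Recall that a \emph{numerical semigroup} is an additively closed subset of $\Z_{\geq0}$ which contains $0$ and has finite complement.

\smallskip

\noindent{\bfseries Theorem B.}\ {\itshape For a compact complex manifold $X$, the set of all $p\geq0$ such that $X$ has a closed positive definite $(p,p)$-form is a numerical semigroup. Every numerical semigroup is obtained in this way from a Moishezon manifold.}

\smallskip

The degree $n-1$ is never a gap of a Moishezon $n$-fold. Admissible metrics allow us to separate this degree from the previous one as well.

\smallskip

\noindent{\bfseries Theorem C.}\ {\itshape Let $X$ be the product of the Kodaira--Thurston surface with the twistor space of a compact quaternionic hyperbolic manifold of real dimension $8$. Then $X$ has complex dimension $7$, carries a symplectic $(1,1)$-form, and is $5$-K\"ahler but not balanced.}

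\medskip

Section \ref{prelim} fixes the notation and states the results that we quote. Section \ref{linear} contains the linear algebra, and Section \ref{global} the construction of Moishezon manifolds. Theorems A and B are proved in Section \ref{se:AB}, and Theorem C in Section \ref{se:twistor}.

\medskip

\textbf{Remark}: We do not determine $\mathcal P$. Whether it contains numbers larger than $4$ is a pointwise question left open in \cite{BP}. In Theorem A it matters only for sets $S$ which omit $2$ and $4$ and contain a larger even number.

\medskip

The dimension of our Moishezon manifolds is much larger than $\max S$, which suggests:

\medskip

\textbf{Question}: \emph{What is the least dimension in which a given set of gaps occurs?}

\section{Preliminaries and notation}\label{prelim}

A real $(p,p)$-form $\Phi$ defines a Hermitian form $\zeta\mapsto\Phi[\zeta]$ on $\Lambda^pT^{1,0}$. We normalize it by $(i^{p^2}u\wedge\bar u)[\zeta]=|u(\zeta)|^2$ for $(p,0)$-forms $u$.

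\begin{definition}\label{de:pos}
The form $\Phi$ is \emph{weakly positive} if $\Phi[\zeta]\geq0$ for all decomposable $\zeta$. It is \emph{transverse} if $\Phi[\zeta]>0$ for all decomposable $\zeta\neq0$, and \emph{positive definite} if $\Phi[\zeta]>0$ for all $\zeta\neq0$. A complex manifold is \emph{$p$-K\"ahler} if it has a closed transverse $(p,p)$-form.
\end{definition}

These conditions are vacuous when $p$ exceeds the dimension. Weak positivity is preserved by pull-back and by multiplication with semipositive $(1,1)$-forms \cite{HK}.

\begin{definition}[see \cite{TW}]\label{de:adm}
A \emph{symplectic $(1,1)$-form} is a closed non-degenerate real $(1,1)$-form $\omega$. A Hermitian metric $\omega_g$ is \emph{admissible} for $\omega$ if the eigenvalues of $\omega$ relative to $\omega_g$ are $\pm1$. We then write $\omega=\omega_+-\omega_-$ and $\omega_g=\omega_++\omega_-$.
\end{definition}

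\begin{lemma}\label{le:absorb}
Let $\Phi_0,\Phi_1$ be continuous real $(p,p)$-forms along a compact set. Assume that $\Phi_0$ is weakly positive, and that $\Phi_1[\zeta]>0$ for each decomposable $\zeta\neq0$ with $\Phi_0[\zeta]=0$. Then $C\Phi_0+\Phi_1$ is transverse for large $C$. If the assumptions hold for all $\zeta\neq0$, then it is positive definite for large $C$.
\end{lemma}

\begin{proof}
On the compact set of unit (decomposable) $\zeta$ with $\Phi_1[\zeta]\leq0$, the function $\Phi_0[\zeta]$ has a positive lower bound.
\end{proof}

We shall use the following four theorems.

\begin{theorem}[Eliashberg {\cite{El}, \cite[Chapter 8]{CE}}]\label{th:El}
Let $\overline M$ be a compact manifold of real dimension $2n\geq6$ with interior $M$. Assume that it is obtained from a compact domain $\overline U\subset M$ by attaching handles of index at most $n$ and a collar. Let $J$ be an almost complex structure on $\overline M$ which is integrable near $\overline U$. Assume that $U=\{\rho<1\}$ near $\partial U$, where $\rho$ is strictly plurisubharmonic and has no critical points. Then $M$ has a complex structure, equal to $J$ near $\overline U$, for which $M\setminus U$ has a strictly plurisubharmonic exhaustion function. Near $\partial U$ this function has the form $\chi\circ\rho$ with $\chi'>0$.
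\end{theorem}

\begin{theorem}[Henkin--Leiterer \cite{HL}, see also \cite{LV}]\label{th:HL}
Let $M$ be a $1$-convex manifold. A topological complex vector bundle on $M$ which has a holomorphic structure near the exceptional set is topologically isomorphic to a holomorphic vector bundle on $M$.
\end{theorem}

A holomorphic map on a domain of $\C^l$ is \emph{Nash} if its graph lies in an algebraic variety of dimension $l$.

\begin{theorem}[Lempert {\cite[Theorem 3.2]{Le}}]\label{th:Le}
Let $u$ be a holomorphic map near a closed ball of $\C^l$ with $Q(z,u(z))=0$, where $Q$ is a polynomial map. Then $u$ is a uniform limit, on that ball, of Nash maps which satisfy the same equation.
\end{theorem}

\begin{theorem}[Fujiki--Nakano \cite{Na,FN}]\label{th:FN}
Let $D$ be a smooth divisor in a complex manifold $\widetilde X$. Let $D\to Y$ be a holomorphic $\PP^{r-1}$-bundle, $r\geq2$, on whose fibres $\OO(D)$ has degree $-1$. Then $D\to Y$ extends to a map $\widetilde X\to X$ which is the blow-up of a complex manifold $X$ along $Y$.
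\end{theorem}

\section{Admissible metrics and products of transverse forms}\label{linear}

\subsection{Signs of products}
On $\C^4$ put $e_j=i\,dz_j\wedge d\bar z_j$ and $dz_{jk}=dz_j\wedge dz_k$. The symplectic $(1,1)$-form $\omega=e_1+e_2-e_3-e_4$ has the admissible metric $\omega_g=e_1+e_2+e_3+e_4$. We set
\begin{equation}\label{eq:alpha}
\begin{aligned}
\alpha&:=\tfrac14(\omega_g^2-\omega^2)-dz_{12}\wedge\overline{dz_{34}}-dz_{34}\wedge\overline{dz_{12}},\\
\beta&:=(dz_{12}+dz_{34})\wedge\overline{(dz_{12}+dz_{34})}.
\end{aligned}
\end{equation}
Pairs with the following property are known from \cite{HK,BP}.

\begin{lemma}\label{le:alpha}
The forms $\alpha$ and $\beta$ are weakly positive, and $\alpha\wedge\beta<0$.
\end{lemma}

\begin{proof}
The claim on $\beta$ is clear. Since $\frac14(\omega_g^2-\omega^2)=(e_1+e_2)\wedge(e_3+e_4)$, we have
$$
\alpha[\zeta]=|\zeta_{13}|^2+|\zeta_{24}|^2+|\zeta_{14}|^2+|\zeta_{23}|^2-2\,{\rm Re}\,(\zeta_{12}\overline{\zeta_{34}}).
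$$
For decomposable $\zeta$ this is non-negative, by the Pl\"ucker relation $\zeta_{12}\zeta_{34}=\zeta_{13}\zeta_{24}-\zeta_{14}\zeta_{23}$. Finally, $\alpha\wedge\beta=-2\,e_1\wedge e_2\wedge e_3\wedge e_4$.
\end{proof}

For a family $\theta=(\theta_q)$ of $(q,q)$-forms and a partition $\lambda=(\lambda_1,\dots,\lambda_k)$, write $\theta_\lambda:=\theta_{\lambda_1}\wedge\dots\wedge\theta_{\lambda_k}$.

\begin{lemma}\label{le:signs}
Let $\lambda$ be a partition of $p$ with at least two parts, none of them equal to $1$. If all parts are equal to $2$, assume that $p\notin\mathcal P$. Then $\theta_\lambda$ takes both signs as $\theta$ runs over the families of weakly positive forms on $\C^p$.
\end{lemma}

\begin{proof}
The powers of a positive $(1,1)$-form give a positive value. If all parts are equal to $2$, the definition of $\mathcal P$ gives a negative value.

Otherwise choose two of the parts, $a\geq2$ and $b\geq3$, which may be equal. Write
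$$
\C^p=\C^4\oplus\C^{a-2}\oplus\C^{b-2}\oplus\C^{p-a-b}.
$$
Let $v,v'$ be the volume forms of the second and third summands, with $v=1$ if $a=2$. Let $\kappa$ be the standard K\"ahler form of the fourth. The forms
$$
\theta_q:=\kappa^q+\delta_{qa}\,\alpha\wedge v+\delta_{qb}\,\beta\wedge v'
$$
are weakly positive. Expand $\theta_\lambda$. Since $b-2\geq1$, a non-zero term contains $\beta\wedge v'$ exactly once. To have top degree on $\C^4$, it then contains $\alpha\wedge v$ exactly once. Hence $\theta_\lambda$ is a positive multiple of $\alpha\wedge\beta\wedge v\wedge v'\wedge\kappa^{p-a-b}$, which is negative.
\end{proof}

\begin{lemma}\label{le:powers}
If $2k\in\mathcal P$ and $\theta$ is a transverse $(2,2)$-form on $\C^n$, then $\theta^k$ is transverse.
\end{lemma}

\begin{proof}
Let $\theta'$ be a weakly positive $(2,2)$-form and let $j\leq k$. Suppose that $(\theta')^j$ is negative on a $2j$-plane $V$. Then $(\theta'|_V+\kappa^2)^k<0$ on $V\oplus\C^{2k-2j}$, where $\kappa$ is the K\"ahler form of the second summand. This contradicts $2k\in\mathcal P$. So $(\theta')^j$ is weakly positive.

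Now write $\theta=\theta'+\gamma^2$, with $\gamma$ a small positive $(1,1)$-form and $\theta'$ weakly positive. The binomial formula shows that $\theta^k-\gamma^{2k}$ is weakly positive.
\end{proof}

\subsection{Constant forms on an abelian variety}
We call a cohomology class \emph{divisorial} if it is a polynomial with rational coefficients in first Chern classes of holomorphic line bundles.

Let $S$ satisfy condition (3) of Theorem A. Put $s:=\max S$ and $A:=\C^s/\Z[i]^s$. Let $A_p\subset A$ be the subtorus given by the first $p$ coordinates. We identify cohomology classes on $A$ with constant forms. A Hermitian matrix with entries in $\Q(i)$ defines a rational $(1,1)$-class, and products of real $(1,1)$-forms span the real $(q,q)$-forms. Hence divisorial classes are dense among the real constant $(q,q)$-forms.

From now on, a \emph{family} on $A$ is a collection $\theta=(\theta_q)$ of real constant $(q,q)$-forms indexed by $q\in\{1,\dots,s\}\setminus S$. Let $\Lambda_p$ be the set of partitions of $p$ with no part in $S$.

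\begin{proposition}\label{pr:relation}
For each $p\in S$ there are families $\theta^1,\dots,\theta^k$ of transverse divisorial forms on $A$, with $k\geq1$, and positive integers $m_1,\dots,m_k$ such that
$$
\sum_{j=1}^k m_j\int_{A_p}\theta^j_\lambda=0\qquad\text{for all }\lambda\in\Lambda_p.
$$
\end{proposition}

\begin{proof}
We may assume that $\Lambda_p\neq\emptyset$. Put $v(\theta):=(\int_{A_p}\theta_\lambda)_\lambda\in\R^{\Lambda_p}$. Let $\mathcal C$ be the convex cone generated by the vectors $v(\theta)$ with $\theta$ transverse and divisorial. These vectors are rational.

We claim that $\mathcal C=\R^{\Lambda_p}$. Otherwise there is $(c_\lambda)\neq0$ such that
$$
\sum_\lambda c_\lambda\int_{A_p}\theta_\lambda\geq0
$$
for all such $\theta$, and by density for all weakly positive $\theta$. Choose real weights $w_q$ such that the numbers $\sum_iw_{\lambda_i}$, $\lambda\in\Lambda_p$, are distinct. Replace $\theta_q$ by $t^{w_q}\theta_q$ and let $t\to\infty$. For the partition $\lambda$ of largest weight with $c_\lambda\neq0$, we obtain $c_\lambda\int_{A_p}\theta_\lambda\geq0$ for all weakly positive $\theta$.

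Since $1,p\in S$, this $\lambda$ has at least two parts, and none is equal to $1$. If all its parts are equal to $2$, then $2\notin S$, so $p\notin\mathcal P$. Lemma \ref{le:signs}, pulled back by the projection $\C^s\to\C^p$, gives a contradiction.

By the claim, $-v(\theta^1)\in\mathcal C$ for any transverse divisorial family $\theta^1$. This is a linear relation with positive coefficients among rational vectors, so the coefficients can be chosen to be positive integers.
\end{proof}

\section{Moishezon manifolds with prescribed exceptional set}\label{global}

In this section we prove the following

\begin{theorem}\label{th:real}
Let $s\geq1$ and $r=s+1$. Let $Y$ be a projective manifold, possibly disconnected, of pure dimension at least $s$. Let $L$ be a very ample line bundle and $E$ a holomorphic vector bundle of constant rank on $Y$. Denote by $N$ the total space of $(L^{-1})^{\oplus r}$. Then $Y$ embeds with normal bundle $(L^{-1})^{\oplus r}$ in a connected Moishezon manifold $X$ with the following properties.
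\begin{enumerate}
\item[i)] There is a closed semipositive $(1,1)$-form $\eta$ on $X$ which is positive on $X\setminus Y$.
\item[ii)] Let $1\leq p\leq s$. If $w\in H_{2p}(Y,\Q)$ is annihilated by all polynomials in the Chern classes of $TN|_Y$ and $E$, then $w$ maps to zero in $H_{2p}(X,\Q)$.
\item[iii)] The classes $\ch_q(E)$ for $1\leq q\leq s$, and $c_1(L)^q$ for $q>s$, are restrictions of classes of closed real $(q,q)$-forms on $X$.
\end{enumerate}
\end{theorem}

Put $n:=\dim N$, so that $n\geq2s+1$. For a component $Y_i$ of $Y$, let $C_i\subset H^0(Y_i,L)^*\otimes\C^r$ be the affine cone over $Y_i\times\PP^{r-1}$. The natural map $\pi:N\to\bigsqcup C_i$ contracts $Y_i$ to the vertex of $C_i$ and is biholomorphic elsewhere. Set $\rho:=|\pi|^2$ and $U:=\{\rho<1\}$. This is a ball bundle over $Y$, and we pull $E$ back to it.

\subsection{Attaching handles}

\begin{lemma}\label{le:handles}
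There is a connected compact manifold $\overline M$, obtained from $\overline U$ by attaching handles of index at most $2s+1$ and a collar, with the following properties. The almost complex structure and the topological bundle $E$ extend to $\overline M$, and the classes $w$ in {\rm ii)} vanish in $H_\bullet(\overline M,\Q)$.
\end{lemma}

\begin{proof}
Let $c:\overline U\to BU(n)\times BU({\rm rk}\,E)$ classify $(TN,E)$. The assumption on $w$ means that $c_*w=0$. By attaching cells of dimension between $1$ and $2s+1$, we can extend $c$ to a $(2s+1)$-connected map. Such a map is injective on $H_j$ for $j\leq2s$. Hence finitely many of the cells suffice to make the space connected and to kill all the classes $w$.

We replace these cells by handles, one at a time. Let $M'$ be the almost complex manifold obtained so far, with tangent bundle classified by the first component of $c$. Let $a:S^{k-1}\to M'$ be the next attaching map, where $k\leq2s+1\leq n$. Turning the handles upside down, we see that $M'$ is built on $\partial M'$ from handles of index at least $\min(2r,2n-2s-1)\geq2s+1$. So $a$ can be moved into $\partial M'$, and by general position it can be made an embedding. Let $\nu$ be its normal bundle in $\partial M'$. Then
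$$
a^*TM'=(TS^{k-1}\oplus\R)\oplus\nu=\R^k\oplus\nu.
$$

The extension of $c$ over the cell gives a complex trivialization $\tau$ of $a^*TM'$. Through $\tau$, the summand $\R^k$ defines a map from $S^{k-1}$ to the Stiefel manifold of $k$-frames in $\R^{2n}$. That manifold is $(2n-k-1)$-connected, so the map is null-homotopic. Therefore $\nu$ has a framing which, together with $\R^k$, is homotopic to $\tau$ as a real trivialization. Attach a $k$-handle with this framing. Then $\tau$ extends over the handle, and it defines an almost complex structure whose tangent bundle is again classified by $c$. The second component of $c$ extends $E$.
\end{proof}

Give the interior $M$ the complex structure of Theorem \ref{th:El}. Replacing $U$ by $\pi(U)$, we obtain a reduced complex space $M_0$ and a proper map $\pi:M\to M_0$. Let $\Sigma=\pi(Y)$ be the finite set of vertices.

Extend the function $\chi$ of Theorem \ref{th:El} to $[0,1]$ with $\chi'>0$, and compose with $x\mapsto e^{Cx}$ for large $C$. This gives a strictly plurisubharmonic exhaustion of $M_0$. By Narasimhan's theorems \cite{N62,N60}, $M_0$ is Stein and, having bounded embedding dimension, embeds as a closed subspace of some $\C^l$. In particular $M$ is $1$-convex with exceptional set $Y$. By Theorem \ref{th:HL}, there is a holomorphic bundle $\widehat E$ on $M$ which is topologically isomorphic to $E$ on $\overline U$.

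Let $b$ be the blow-up of $\C^l$ at $\Sigma$, with exceptional divisor $\Delta$. The strict transform $\widetilde M$ of $M_0$ is the blow-up of $M_0$ at the vertices, which is also the blow-up of $M$ along $Y$. Thus $\widetilde M$ is smooth and meets $\Delta$ transversally along $D:=Y\times\PP^{r-1}$.

Fix a compact domain $K$, with $\overline U\subset K\subset M$, obtained by removing a thin collar. Let $\widetilde K\subset\widetilde M$ be its preimage.

\subsection{Algebraic approximation}
Lempert \cite{Le} showed that compact pieces of Stein spaces with isolated singularities embed in affine varieties. We need a version which carries $\widehat E$ along, and we derive it from Theorem \ref{th:Le}.

Choose balls $B'\Subset B$ with $\pi(K)\subset B'$. By Cartan's theorems there are, near $\overline B$, the following holomorphic data:
\begin{itemize}
\item a row vector $f$ which generates the ideal sheaf of $M_0$;
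\item a matrix $R$ whose columns generate the relations among the entries of $f$;
\item a matrix $h$ whose cokernel is the coherent sheaf $\pi_*\widehat E$.
\end{itemize}
On $M_0\setminus\Sigma$ the matrix $h$ has constant rank, say $k$, and its cokernel is $\widehat E$. Hence its minors of size $k+1$ lie in the ideal generated by $f$.

\begin{lemma}\label{le:Nash}
There are Nash maps $f',h'$ on $B$, arbitrarily close to $f,h$, with the following properties. The matrix $h'$ has rank at most $k$ on $\{f'=0\}$. Over $B'$, the strict transform $\widetilde M'$ of $\{f'=0\}$ is a submanifold, arbitrarily $C^1$-close to $\widetilde M$, which meets $\Delta$ transversally along $D$.
\end{lemma}

\begin{proof}
Let $x\in b^{-1}(\overline{B'})$. Let $t$ be a local equation of $\Delta$ at $x$, with $t=1$ if $x\notin\Delta$. Let $g$ be a row of $l-n$ local equations of $\widetilde M$ with independent differentials, with $g=1$ if $x\notin\widetilde M$. Pull $f$ and $R$ back by $b$. Outside $\Delta$, the rows $f$ and $g$ generate the same ideal, and $R$ generates the relations of $f$. By the Nullstellensatz there are integers $a,c\geq0$ and holomorphic matrices $Q_1,Q_2,Q_3$ near $x$ such that
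\begin{equation}\label{eq:Q}
f=gQ_1,\qquad t^ag=fQ_2,\qquad t^c(t^aI-Q_2Q_1)=RQ_3.
\end{equation}
The last equation uses that $f(t^aI-Q_2Q_1)=0$. Cover $b^{-1}(\overline{B'})$ by finitely many relatively compact open subsets of such neighbourhoods, and fix an integer $m$ larger than all the numbers $a+c$.

Write each entry of $f$ and $R$ as a polynomial plus a holomorphic combination of fixed polynomial generators of $\mathcal I_\Sigma^m$. Write each minor of $h$ of size $k+1$ as a holomorphic combination of the entries of $f$. Regard the coefficients of all these combinations, and the entries of $h$, as unknowns. The equation $fR=0$ and the equations for the minors form a polynomial system. Theorem \ref{th:Le} gives Nash maps $f',R',h'$ such that $f'R'=0$, the rank condition holds, and on each set of the cover
$$
f'=f+t^mu,\qquad R'=R+t^mv,
$$
with $u,v$ as small as we wish.

Put $g':=g+t^{m-a}uQ_2$. From \eqref{eq:Q} and $f'R'Q_3=0$ we get
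$$
t^ag'=f'Q_2,\qquad f'\,(I+t^{m-a-c}vQ_3)=g'Q_1.
$$
The matrix in parentheses is invertible for small $v$. So $f'$ and $g'$ have the same zeros outside $\Delta$. By the Cauchy estimates $g'$ is $C^1$-close to $g$, and $g'=g$ on $\Delta$. Hence $\{g'=0\}$ is smooth and meets $\Delta$ transversally along $D$. It is therefore the closure of its part outside $\Delta$, which is $\widetilde M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:real}]
In a tubular neighbourhood of $\widetilde M$, the manifold $\widetilde M'$ is a graph over $\widetilde K$. This gives a smooth embedding $\iota:\widetilde K\to\widetilde M'$, close to the inclusion and equal to the identity on $D$.

The graph of $(f',h')$ lies in an irreducible affine variety of dimension $l$. The normalization of this variety contains $B$ as an open set, and $f',h'$ are regular on it. Near the connected set $b\iota(\widetilde K)$, the algebraic set $\{f'=0\}$ is locally irreducible, and smooth outside $\Sigma$. Take the irreducible component containing $b\iota(\widetilde K)$, pass to a projective closure, and resolve the singularities outside $\Sigma$ by Hironaka's theorem. We get a projective variety $X_0$ which is smooth outside $\Sigma$. Its blow-up $\widetilde X$ at $\Sigma$ is a projective manifold, and it contains a neighbourhood of $\iota(\widetilde K)$ in $\widetilde M'$.

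The normal bundle of $D$ is $\OO(\Delta)|_D$ both in $\widetilde X$ and in $\widetilde M$. By Theorem \ref{th:FN}, $D\to Y$ extends to a blow-up $\mu:\widetilde X\to X$, and $X$ is a Moishezon manifold. The conormal bundle of $Y$ is the direct image of $\OO_D(-D)$, so it is $L^{\oplus r}$, as in $M$. The embedding $\iota$ descends to a continuous injection $j:K\to X$ which is the identity on $Y$.

i) The map $\widetilde X\to X_0$ factors through $X$ and is biholomorphic on $X\setminus Y$. Let $\eta$ be the pull-back of a Fubini--Study form.

ii) The inclusion $Y\subset X$ factors through $K$, and $w$ vanishes in $K$ by Lemma \ref{le:handles}.

iii) Extend the cokernel of $h'$ to a coherent algebraic sheaf $\mathcal F$ on $\widetilde X$. Near $\iota(\partial U)$ the matrix $h'$ has rank at most $k$. Being close to $h$, it has rank exactly $k$. So $\mathcal F$ is locally free there. Over $\partial U$, the images of $h'\circ\iota$ and $h$ are close subbundles of a trivial bundle. Hence $\iota^*\mathcal F\simeq E$ topologically on $\partial U$.

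The class $\mu_*\ch_q(\mathcal F)$ is represented by a closed real current of bidegree $(q,q)$, hence also by a closed real $(q,q)$-form $\Phi_q$. Since $\mu$ is biholomorphic over $X\setminus Y$, we have $j^*[\Phi_q]=\ch_q(E)$ on $\partial U$. For $q<r$ the restriction $H^{2q}(\overline U)\to H^{2q}(\partial U)$ is injective, by the Thom isomorphism. Thus $[\Phi_q]|_Y=\ch_q(E)$ for $q\leq s$.

For $q\geq r$, take the Gysin image in $X$ of $(-1)^rc_1(L)^{q-r}$. It is again the class of a closed real current of bidegree $(q,q)$. By the self-intersection formula, it restricts to $c_1(L)^q$ on $Y$.
\end{proof}

\section{Proofs of Theorems A and B}\label{se:AB}

We first need three lemmas. The first one turns the classes of Theorem \ref{th:real} iii) into transverse forms, and the other two provide $Y$ and $E$.

\begin{lemma}\label{le:crit}
Let $Y\subset X$ be as in Theorem \ref{th:real}, and let $\Phi$ be a closed real $(q,q)$-form on $X$, $q\geq1$. If $\Phi|_Y$ is cohomologous to a closed transverse (resp.\ positive definite) form on $Y$, then $X$ has a closed transverse (resp.\ positive definite) $(q,q)$-form.
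\end{lemma}

\begin{proof}
By the $\partial\dbar$-Lemma on $Y$, we may add an $i\partial\dbar$-exact form to $\Phi$ so that $\Phi|_Y$ itself has the required positivity. Let $\gamma$ be a Hermitian metric on $X$. Let $\delta$ be a smooth function which equals the squared distance to $Y$ near $Y$. At the points of $Y$ we have
$$
\Phi_0:=i\partial\dbar(\delta\,\gamma^{q-1})=i\partial\dbar\delta\wedge\gamma^{q-1},
$$
and $i\partial\dbar\delta$ is semipositive with kernel $T^{1,0}Y$. So $\Phi_0[\zeta]\geq0$ there, with equality only for $\zeta\in\Lambda^qT^{1,0}Y$. By Lemma \ref{le:absorb}, $\Phi+C\Phi_0$ is transverse (resp.\ positive definite) at the points of $Y$ for large $C$. By the same lemma, $\Phi+C\Phi_0+C'\eta^q$ is so on all of $X$ for large $C'$.
\end{proof}

\begin{lemma}\label{le:block}
Let $A$ be an abelian variety and $r\geq1$. In every sufficiently large dimension there is a projective bundle $Y_0\to A$, with a section $A\subset Y_0$ and a very ample line bundle $L$, such that $TY_0\oplus(L^{-1})^{\oplus r}$ is topologically trivial on $A$.
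\end{lemma}

\begin{proof}
Embed $A$ in $\PP^m$ and put $H=\OO(1)|_A$. Let $F$ be the kernel of $H^0(\PP^m,\OO(2))\otimes\OO_A\to H^2$. The relations among the quadratic monomials are generated by linear ones, so $F\otimes H$ is globally generated.

For $d\geq1$, let $Y_0$ be the bundle of rank one quotients of
$$
(F^{\oplus r}\oplus\OO_A^{\oplus d})\otimes H^2,
$$
and let $L=\OO_{Y_0}(1)$. The displayed bundle is a quotient of a sum of copies of $H$, so $L$ is very ample. The projection to the last summand defines a section. Along it, $L$ is $H^2$ and the normal bundle is $(F^*)^{\oplus r}\oplus\OO_A^{\oplus(d-1)}$. It remains to note that $TA$ and $F^*\oplus H^{-2}$ are topologically trivial.
\end{proof}

\begin{lemma}\label{le:bundle}
Let $\Theta$ be a divisorial class without constant term on a connected projective manifold. For every sufficiently divisible integer $c>0$, there is a holomorphic vector bundle $E$ with $\ch(E)={\rm rk}\,E+c\,\Theta$.
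\end{lemma}

\begin{proof}
For a line bundle $L'$, the class $c_1(L')=\log\ch(L')$ is a rational polynomial in $\ch(L')$. So $c\,\Theta$ is the Chern character of an integral combination of line bundles. It remains to represent each $-[L']$ by a vector bundle, modulo trivial bundles.

Take a very ample $H$ such that $L'$ is a quotient of $(H^{-1})^{\oplus a}$, with kernel $F_1$. Embed $H^{-1}$ as a subbundle of a trivial bundle, with quotient $F_2$. Then $F_1\oplus F_2^{\oplus a}$ represents $-[L']$.
\end{proof}

\subsection{Proof of Theorem A}
Clearly (2) implies (1). Assume (1). A K\"ahler manifold has no gaps, so $1\in S$. If $2\notin S$, then Lemma \ref{le:powers} gives $S\cap\mathcal P=\emptyset$. This proves (3).

Assume (3). Put $s=\max S$, $r=s+1$ and $A=\C^s/\Z[i]^s$. Take ${\rm pr}:Y_0\to A$ and $L$ from Lemma \ref{le:block}, and set $\ell=c_1(L)$. For each $p\in S$, take the families $\theta^{p,j}$ and the integers $m_{p,j}$ from Proposition \ref{pr:relation}. Let $Y$ be the disjoint union of copies $Y_{p,j}$ of $Y_0$, one for each pair $(p,j)$.

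For $q\in\{1,\dots,s\}\setminus S$, define a divisorial class $\Theta_q$ on $Y$ by
$$
\Theta_q|_{Y_{p,j}}:={\rm pr}^*\big(\theta_q^{p,j}-\varepsilon\,\ell^q|_A\big)+\varepsilon\,\ell^q .
$$
Here $\varepsilon>0$ is rational and so small that the constant forms in parentheses are transverse. Then $\Theta_q$ has a transverse representative on $Y$, and it restricts to $\theta^{p,j}_q$ on the section $A\subset Y_{p,j}$.

Apply Lemma \ref{le:bundle} on each component, with the same $c$, and add trivial bundles to make the rank constant. We obtain a bundle $E$ on $Y$ such that, for $1\leq q\leq s$,
$$
\ch_q(E)=c\,\Theta_q\quad\text{if } q\notin S,\qquad\qquad \ch_q(E)=0\quad\text{if } q\in S.
$$
Let $X$ be given by Theorem \ref{th:real}. Its dimension $\dim Y_0+r$ can be any sufficiently large number. By iii) and Lemma \ref{le:crit}, $X$ is $q$-K\"ahler for every $q\notin S$.

Now let $p\in S$. Denote by $A_{p,j}$ the copy of $A_p$ in the section of $Y_{p,j}$, and consider the non-zero effective cycle
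$$
W_p:=\sum_j m_{p,j}A_{p,j}.
$$
By Lemma \ref{le:block}, the Chern classes of $TN$ of positive degree vanish on each $A_{p,j}$. A monomial of degree $2p$ in the classes $\ch_q(E)$ is either zero or a multiple of $\Theta_\lambda$ with $\lambda\in\Lambda_p$. By Proposition \ref{pr:relation}, its integral over $W_p$ vanishes. So $W_p$ is homologous to zero in $X$, by ii). A closed transverse $(p,p)$-form would have positive integral over $W_p$, so there is none. Hence $G(X)=S$.\hfill$\Box$

\subsection{Proof of Theorem B}
Fix a Hermitian metric $\gamma$. A $(p,p)$-form is positive definite exactly when it is, at each point, a positive multiple of $\gamma^p$ plus a sum of forms $i^{p^2}u\wedge\bar u$. Hence products of positive definite forms are positive definite. The degrees $p=0$ and $p\geq\dim X$ always occur. This proves the first assertion.

The semigroup $\Z_{\geq0}$ is obtained from any projective manifold. Let $S\neq\emptyset$ be the complement of a numerical semigroup. Then $\Lambda_p=\emptyset$ for every $p\in S$. Repeat the previous construction with $Y=Y_0$ and $\Theta_q=\ell^q$. For $p\in S$, the cycle $A_p$ is homologous to zero in $X$. For $q\notin S$, the class $\ell^q$ has a positive definite representative on $Y$, and Lemma \ref{le:crit} gives a closed positive definite $(q,q)$-form on $X$.\hfill$\Box$

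\section{A non-balanced manifold with a symplectic $(1,1)$-form}\label{se:twistor}

\subsection{The twistor space and its admissible metric}
Take the quotient of the quaternionic hyperbolic plane by a torsion-free cocompact lattice, and let $Z$ be its twistor space. It is a compact complex manifold of dimension $5$. We recall its structure equations from \cite{Sa}; see \cite{DLM} for related computations.

A point of $Z$ is a complex structure $I$ in the quaternionic structure of a tangent space. Complete it locally to a quaternionic triple $(I,J,K)$, with horizontal $2$-forms $\omega_I,\omega_J,\omega_K$. There is a local $(1,0)$-coframe $\{\xi^1,\dots,\xi^4,\varphi\}$, with $\varphi$ vertical, such that
$$
\omega_+:=\omega_I=i\sum_{j=1}^4\xi^j\wedge\overline{\xi^j},\qquad
\sigma:=\omega_J+i\omega_K=2(\xi^1\wedge\xi^2+\xi^3\wedge\xi^4).
$$
After scaling the metric of the base, we have, for a real $1$-form $\tau$,
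\begin{equation}\label{eq:structure}
\begin{cases}
d\omega_+=\bar\varphi\wedge\sigma+\varphi\wedge\bar\sigma,\\
d\sigma=-i\tau\wedge\sigma-2\varphi\wedge\omega_+,\\
d\varphi=-i\tau\wedge\varphi-i\sigma.
\end{cases}
\end{equation}
The sign of the last term expresses that the scalar curvature is negative.

The forms $\omega_+$, $\omega_-:=i\varphi\wedge\bar\varphi$ and $\sigma\wedge\bar\sigma$ are globally defined, and \eqref{eq:structure} gives $d\omega_-=d\omega_+$. Thus $\omega:=\omega_+-\omega_-$ is a symplectic $(1,1)$-form, with admissible metric $\omega_g:=\omega_++\omega_-$.

\begin{lemma}\label{le:twistor}
The manifold $Z$ has a closed transverse $(3,3)$-form $\Xi$, and a real $(3,3)$-form $\psi$ such that $i\partial\dbar\psi$ is transverse.
\end{lemma}

\begin{proof}
By \eqref{eq:structure},
$$
\Psi:=i\partial\dbar\omega_+=i\,d(\varphi\wedge\bar\sigma)=\sigma\wedge\bar\sigma+2\,\omega_+\wedge\omega_-.
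$$
Let $\alpha$ be the form \eqref{eq:alpha}, written in the coframe $\xi^1,\dots,\xi^4$. We have the pointwise identities
$$
\omega_-^2=0,\qquad \omega_+\wedge\sigma\wedge\bar\sigma=\tfrac23\,\omega_+^3,\qquad
(\sigma\wedge\bar\sigma)^2=\tfrac83\,\omega_+^4,\qquad 2\omega_+^2-\sigma\wedge\bar\sigma=4\alpha .
$$
They give
$$
\Xi:=3\,\omega\wedge\Psi-\omega^3=\omega_g^3+12\,\omega_-\wedge\alpha .
$$
The first expression shows that $\Xi$ is closed. The second shows, by Lemma \ref{le:alpha}, that it is transverse. For $\psi:=\omega_+\wedge\Psi$ we get
$$
i\partial\dbar\psi=\Psi^2=\tfrac83(\omega_+^4+\omega_+^3\wedge\omega_-)=\tfrac23\,\omega_g^4+2\,\omega_+^4,
$$
which is transverse.
\end{proof}

\subsection{Proof of Theorem C}
Let $T$ be the Kodaira--Thurston surface. It is not K\"ahler, since $b_1(T)=3$, and it has a symplectic $(1,1)$-form \cite[Section 6.1]{TW}. So $X=T\times Z$ has a symplectic $(1,1)$-form. Integrating a closed transverse $(6,6)$-form along $Z$ would give a K\"ahler form on $T$. Hence $X$ is not balanced.

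Let $\gamma$ be a Hermitian metric on $T$. Consider the closed $(5,5)$-forms
$$
\Phi_0:=\omega_g^5+\gamma^2\wedge\Xi,\qquad \Phi_1:=i\partial\dbar(\gamma\wedge\psi).
$$
Both terms of $\Phi_0$ are weakly positive. Let $V$ be a complex $5$-plane tangent to $X$. The first term is positive on $V$ if $V$ projects isomorphically to the tangent space of $Z$. The second is positive if $V$ projects onto the tangent space of $T$.

Suppose that $\Phi_0$ vanishes on $V$. Then $V$ contains a line $V_1$ tangent to $T$, and its projection to the tangent space of $T$ is $V_1$. So $V=V_1\oplus V_2$, where $V_2$ is a $4$-plane tangent to $Z$. The terms of $\Phi_1$ in which $\gamma$ is differentiated have degree at least $3$ along $T$, and they vanish on $V$. Therefore
$$
\Phi_1|_V=\gamma|_{V_1}\wedge(i\partial\dbar\psi)|_{V_2}>0 .
$$
By Lemma \ref{le:absorb}, $C\Phi_0+\Phi_1$ is transverse for large $C$. Thus $X$ is $5$-K\"ahler.\hfill$\Box$

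\end{document}
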